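# Adiabatic evolution of $N+M$-soliton solutions of the weakly dissipative derivative nonlinear Schrödinger equation with nonvanishing boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the validity of adiabatic perturbation theory for the derivative nonlinear Schrödinger equation with nonvanishing boundary conditions and a small diffusion $D$. Any combination of breathers, bright solitons and dark solitons with distinct non-sonic velocities persists for times of order $1/D$. Each eigenvalue obeys its own averaged equation, with explicit error bounds. For bright and dark solitons this equation is obtained in closed form, and its sign is opposite to that of the law proposed by Lashkin. The discrepancy comes from a radiated shelf, which we compute.

## 1. Introduction

The derivative nonlinear Schrödinger equation (DNLSE)

$$u_t=K(u)\equiv iu_{xx}-(|u|^2u)_x \tag{1}$$

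governs weakly dispersive Alfvén waves, $u$ being the transverse magnetic field. Waves oblique to the ambient field lead to nonvanishing boundary conditions (NVBC), $u\to\rho>0$ as $|x|\to\infty$. Resistivity adds a small diffusion, and we consider

$$u_t=K(u)+DP[u],\qquad P[u]=u_{xx}+f(u),\qquad 0<D\ll1. \tag{2}$$

Here $f$ is any smooth function of $\operatorname{Re}u$ and $\operatorname{Im}u$ with $f(\rho)=0$. It allows for further gain or damping.

Equation (1) is integrable [1], also with NVBC [2, 3]. Its $N+M$-soliton solutions consist of $N$ breathers and $M$ bright or dark solitons. They can be built by Darboux transformations [4–6] or from the Jost solutions [7].

Formal perturbation theory was developed by Wyller and Mjølhus [8] for $\rho=0$ and by Lashkin [7] for NVBC. Lashkin concluded that diffusion decreases the parameter $\beta$ of a bright or dark soliton, so that a bright soliton fades. Later numerical work gave a different picture: dark solitons are created [9, 10], and a bright soliton turns into a breather and nearly collapses [10].

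For other equations it is known that a perturbed soliton can emit a long shelf, which invalidates naive balance arguments [11–13]. Rigorous results on slowly modulated solitons include [14, 15] for the Korteweg–de Vries equation and [16] for gray solitons. We know of none for (2) with NVBC.

This paper has two aims. The first is to prove an adiabatic theorem for $N+M$-solitons of (2), including their collisions, on the time scale $1/D$ over which the eigenvalues change by order one. The second is to determine how diffusion really acts on a bright or dark soliton. We show that $\beta$ increases, at $-\tan^2\beta$ times the rate given in [7].

Two ideas are borrowed. Darboux transformations serve as coordinates near solitons, as in [17–19]. An energy estimate is combined with a virial estimate of Martel–Merle type [20], as in Holmer [14]. The main new tool is a virial identity that controls the radiation along any non-sonic trajectory, even when linear waves can travel with the soliton.

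The substitution $u\to\rho u(\rho^2x,\rho^4t)$ preserves $D$, so we put $\rho=1$. Long waves in $\operatorname{Im}u$ and $\operatorname{Re}u$ then have speeds 1 and 3. We call a velocity *subsonic* if it lies in $(1,3)$, and *supersonic* if it lies outside $[1,3]$.

Section 2 recalls the Darboux transformation, and section 3 turns it into a system of coordinates. Section 4 treats the integrals of motion and the virial identity. The main theorem is proved in section 5 and applied in section 6. Section 7 concludes.

## 2. Darboux transformation for the DNLSE with NVBC

Equation (1) is the compatibility condition of $\phi_x=U\phi$ and $\phi_t=V\phi$, where

$$U=-i\lambda^2\sigma_3+\lambda Q,\qquad V=-2i\lambda^4\sigma_3+2\lambda^3Q-i\lambda^2Q^2\sigma_3+\lambda Q^3-i\lambda Q_x\sigma_3,\qquad Q=\begin{pmatrix}0&u\\-u^*&0\end{pmatrix}. \tag{3}$$

For $u=1$ we write $U=U_0$; then $V=(2\lambda^2-1)U_0$. Let $\gamma\ge0$, $0<\beta<\pi/2$, and

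$$\zeta=e^{\gamma+i\beta},\qquad \lambda=\sinh(\gamma+i\beta),\qquad \mu=-\tfrac i2\sinh(2\gamma+2i\beta).$$

Then $\operatorname{Re}\mu>0$. The matrix $U_0$ has eigenvalues $\mu$ and $-\mu$, with eigenvectors $e_1=((i\zeta)^{1/2},(i\zeta)^{-1/2})^T$ and $e_2=\sigma_1e_1$. The real velocity $c(\lambda)$ and frequency $\Omega(\lambda)$ are defined by

$$2\mu(c+2\lambda^2-1)=i\Omega,\qquad\text{so that}\qquad c=2-\cos2\beta\,\frac{\cosh4\gamma}{\cosh2\gamma}. \tag{4}$$

The case $\gamma>0$ gives breathers. There $\lambda^2$ is not real, so $\Omega\ne0$.

The case $\gamma=0$, with $\lambda=i\kappa$ and $\kappa=\sin\beta$, gives bright and dark solitons. They are subsonic and have $\Omega=0$. In this case $U$ and $V$ preserve the real plane $\phi_2=\phi_1^*$, which contains $e_1$ and $e_2$.

Let $\mathbb P$ be the sphere of complex lines $p=[\phi]$ if $\gamma>0$, and its equator $|\phi_1|=|\phi_2|$ if $\gamma=0$. The equation $\phi_x=U\phi$ induces a Riccati equation on $\mathbb P$.

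Given an eigenvalue $\lambda_1$, a point $p=[\phi]\in\mathbb P$ and a potential $v$, define a matrix $T$ and a new potential $\tilde v$ as follows. For $\lambda_1=i\kappa$, put $s=\phi_1/\phi_2$ and

$$T=\begin{pmatrix}\lambda s^*&-i\kappa\\ i\kappa&-\lambda s\end{pmatrix},\qquad \tilde v=-s^{*2}v-2\kappa s^*. \tag{5}$$

For a breather, put $d=\lambda_1|\phi_1|^2+\lambda_1^*|\phi_2|^2\neq0$, $A=d^*/d$, $B=(\lambda_1^{*2}-\lambda_1^2)\phi_1\phi_2^*/d$, and

$$T=\begin{pmatrix}\lambda^2A-|\lambda_1|^2&\lambda B\\-\lambda B^*&\lambda^2A^*-|\lambda_1|^2\end{pmatrix},\qquad \tilde v=A^2v+2iAB. \tag{6}$$

Up to normalization, these are the one- and two-fold Darboux transformations of [4–6]. We use the following known facts. If $p(x)$ solves the Riccati equation for $v$ at $\lambda_1$, then

$$T_x=U[\tilde v]T-TU[v]. \tag{7}$$

If moreover $v$ solves (1) and $p$ obeys the $t$-equation, then $\tilde v$ solves (1).

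The determinant of $T$ is $-(\lambda^2+\kappa^2)$ or $(\lambda^2-\lambda_1^2)(\lambda^2-\lambda_1^{*2})$, and $\ker T(\lambda_1)=p$. The adjugate of $T$ is, up to sign, a matrix of the same family. Hence $p\mapsto\operatorname{ran}T(\lambda_1)$ is a smooth involution of $\mathbb P$. For imaginary $\lambda$, the matrix $T(\lambda)$ preserves the real plane.

Now take $n=N+M$ distinct eigenvalues $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_n)$ and points $\mathbf p=(p_1,\dots,p_n)$. Form $T=T_n\cdots T_1$, where $T_j$ is built from the image of $p_j$ under $(T_{j-1}\cdots T_1)(\lambda_j)$. This product has three properties.

(a) *The matrix $T$ is smooth in $(\mathbf p,\boldsymbol\lambda)$. The final potential is $u=\mathcal Av+\mathcal B$, with $\mathcal A,\mathcal B$ smooth in $(\mathbf p,\boldsymbol\lambda)$ and $|\mathcal A|=1$. The zeros of $\Delta(\lambda)=\det T$ are simple, and $\ker T(\lambda_j)=p_j$. The order of the factors is immaterial.*

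Only the last claim needs comment. The kernels at $-\lambda_j$ and $\pm\lambda_j^*$ are determined by $p_j$ through the symmetries of (5) and (6). So the quotient of two orderings is entire and bounded in $\lambda$. It equals the identity at $\lambda=0$, hence everywhere.

(b) *Let $q_j=\operatorname{ran}T(\lambda_j)$. The map $\mathbf p\mapsto\mathbf q$ is a diffeomorphism. It carries the Riccati equations for $v$ into those for $u$, and likewise their linearizations.*

Indeed, it is a composition of two triangular diffeomorphisms and the involutions above. By (7) it maps one Riccati vector field to the other, for every value of $v$.

(c) *If $v=1$ and $p_l$ is $[e_1]$ or $[e_2]$, the corresponding factor is constant, leaves the potential equal to 1, and commutes with $U_0(\lambda)$.*

This follows from (7), whose terms linear in $\lambda$ read $\tilde v=v^*-is_x^*/\kappa$ or $\tilde v=v-B_x/|\lambda_1|^2$.

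## 3. The Jost solutions and the potential near the reflectionless case

Let $\boldsymbol\lambda$ range over a compact set $\mathcal K$ of $n$-tuples of distinct eigenvalues. The constants $C$, $k>0$ and those implied by $\lesssim$ may depend on $\mathcal K$ and $f$. They never depend on $D$ or on the positions and phases of the solitons.

Let $v=1+w$ with $\|w\|_{H^1}$ small, and omit the index $j$ for the moment. In the basis $e_1,e_2$ we have $U[v]=\mu\sigma_3+E$, with $E$ real-linear in $w$. The Jost solutions decaying at $-\infty$ and $+\infty$ are

$$\phi^-=\alpha^-(e_1+r^-e_2),\qquad \phi^+=\alpha^+(e_2+r^+e_1),$$

where

$$\begin{aligned}r^-_x+2\mu r^-&=E_{21}+(E_{22}-E_{11})r^--E_{12}(r^-)^2,\\ r^+_x-2\mu r^+&=E_{12}+(E_{11}-E_{22})r^+-E_{21}(r^+)^2.\end{aligned} \tag{8}$$

The contraction principle gives small solutions $r^\pm\in H^1$. They are smooth in $(w,\lambda)$ with bounded derivatives, and satisfy $|r^\pm|\lesssim e^{-k|\cdot|}*|w|$.

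The function $S=\ln(\alpha^-/\alpha^+)$ obeys

$$S_x=2\mu+E_{11}-E_{22}+E_{12}r^--E_{21}r^+=2\mu+O(|w|). \tag{9}$$

Fix a smooth even function $\eta\ge0$, supported in $[-1,1]$, with integral one. We parametrize the constant of integration in (9) by a position $X$ and a phase $\vartheta$:

$$\int\eta(x-X)S(x)\,dx=i\vartheta. \tag{10}$$

For imaginary $\lambda$, the functions $r^\pm$ and $\alpha^\pm$ are real and $\vartheta$ is fixed at $0$ or $\pi$. In all cases $|\operatorname{Re}S|\ge k|x-X|-C$.

With $m=e^S$, put

$$p=[\phi^-+\phi^+]=[m(e_1+r^-e_2)+e_2+r^+e_1].$$

Doing this for every $j$ and applying (a) defines a potential

$$u=\Phi(w,\mathbf z),\qquad \mathbf z=(\boldsymbol\lambda,\mathbf X,\boldsymbol\vartheta).$$

The potentials $u_s(\mathbf z)=\Phi(0,\mathbf z)$ are the $N+M$-solitons.

**Smoothness.** The difference $u-1$ is a smooth function of $(\mathbf m,\mathbf r,w,\boldsymbol\lambda)$, where each $m_j$ ranges over the Riemann sphere or its real circle. By (c), it vanishes when $w=\mathbf r=0$ and all $m_j\in\{0,\infty\}$. So do its derivatives in $\boldsymbol\lambda$. These functions are therefore bounded by $C(|w|+|\mathbf r|+\sum_je^{-k|x-X_j|})$.

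Any derivative with respect to $S_j$ is $O(e^{-|\operatorname{Re}S_j|})$. By (9) and (10), the derivatives of $S_j$ with respect to $(w,\mathbf z)$ grow at most like $1+|x-X_j|$, and those of $\partial_xS_j$ are bounded.

Thus each term given by the chain rule contains either an $H^1$ factor or an exponentially localized one. It follows that *$\Phi$ is a smooth map into $1+H^1$, with derivatives of each order bounded uniformly in $\mathbf z$.* Also, $u_s-1$ and all its derivatives are $O(\sum_je^{-k|x-X_j|})$.

**Variation of the eigenvalues.** The vector $\psi=T(\lambda_j)\phi_j^-=-T(\lambda_j)\phi_j^+$ is an exponentially decaying eigenfunction of $u$. For any variation of $(w,\mathbf z)$ we have $\partial_x\det(\psi,\delta\psi)=\det(\psi,\delta U\psi)$. Integrating gives the usual first-order formula $\delta\lambda_j=\ell_j(\delta u)$, where

$$\ell_j(h)=\frac{\lambda_j}{N_j}\int(h\psi_2^2+h^*\psi_1^2)\,dx,\qquad N_j=\int(4i\lambda_j\psi_1\psi_2-u\psi_2^2-u^*\psi_1^2)\,dx. \tag{11}$$

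Here $N_j=\int\det(\psi,U_\lambda\psi)\,dx$. Differentiate the identity $\det(T\phi^-,T\phi^+)=\Delta\det(\phi^-,\phi^+)$ in $\lambda$ at $\lambda_j$. The two terms on the left are the integrals of $\det(\psi,U_\lambda\psi)$ over the two half-lines. Hence

$$N_j=\Delta'(\lambda_j)\det(\phi_j^-,\phi_j^+)\ne0.$$

The factors $\alpha^\pm$ cancel in the kernel of (11):

$$\frac{\psi_i^2}{N_j}=-\frac{[T(e_1+r^-e_2)]_i\,[T(e_2+r^+e_1)]_i}{\Delta'(\lambda_j)(1-r^+r^-)\det(e_1,e_2)}. \tag{12}$$

This is a smooth function of $(\mathbf m,\mathbf r,\boldsymbol\lambda)$. It vanishes for $m_j\in\{0,\infty\}$, since one of the two vectors then spans $\ker T(\lambda_j)$. In particular it is $O(e^{-k|x-X_j|})$.

**Invertibility.** We now solve $d\Phi[\delta w,\delta\mathbf z]=h$ at $w=0$, for a given $h\in H^1$. Necessarily $\delta\lambda_j=\ell_j(h)$. After subtracting the corresponding variation of $u_s$, we may assume that all $\ell_j(h)=0$.

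The matrix $T(\lambda_j)$ has rank one, kernel $[\phi^-+\phi^+]$, and norm bounded above and below. Hence, after normalization, $|\psi|$ is comparable to $e^{-\operatorname{Re}\mu_j|x-X_j|}$.

A variation of $q_j=[\psi]$ is described by $d_j=\det(\psi,\delta\psi)$ and has length $|d_j|/|\psi|^2$. The linearized Riccati equation is

$$\partial_xd_j=-\lambda_j(h\psi_2^2+h^*\psi_1^2).$$

Its right side has integral zero. We integrate from $-\infty$ for $x<X_j$ and from $+\infty$ for $x>X_j$. This gives a solution with $|\delta q_j|\lesssim e^{-k|\cdot|}*|h|$, tangent to the equator if $\lambda_j$ is imaginary.

By (b), the pair $(h,\delta\mathbf q)$ pulls back pointwise to a solution $(\delta w,\delta\mathbf p)$ of the linearized Riccati equations at $v=1$. Subtract from $\delta p_j$ the variation produced by $\delta w$ at fixed $\mathbf z$. The remainder solves the homogeneous equation, so it is a constant multiple of $\partial p_j/\partial S_j$. It is therefore produced by unique $\delta X_j$ and $\delta\vartheta_j$. Evaluation at $x=X_j$ bounds these by $C\|h\|_{H^1}$.

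For general $h$ we have thus found a solution with $|\delta\mathbf z|\lesssim\|h\|_{H^1}$ and

$$|\delta w|+|\delta w_x|\lesssim|h|+|h_x|+e^{-k|\cdot|}*|h|+\|h\|_{H^1}\sum_je^{-k|x-X_j|}. \tag{13}$$

The solution is unique. If $h=0$, each $d_j$ is constant and $|d_j|/|\psi|^2$ is bounded. So $\delta\mathbf q=0$, and all variations vanish.

Since $d^2\Phi$ is bounded, *$d\Phi$ has a uniformly bounded inverse for all small $\|w\|_{H^1}$.* Thus $(w,\mathbf z)$ are local coordinates on a neighbourhood of uniform size around each $N+M$-soliton.

**Separated solitons.** Take $w=0$, and freeze each $m_l$ with $l\ne j$ at $0$ if $X_l>X_j$ and at $\infty$ otherwise. By (a), we may apply $T_j$ last. By (c), the other factors are diagonal in the basis $e_1,e_2$. So they only multiply $m_j$ by a smooth nonzero function $\varrho_j(\boldsymbol\lambda)$, which depends on the ordering of the positions. The result is a single soliton with eigenvalue $\lambda_j$ and phase $\vartheta_j+\arg\varrho_j$.

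For imaginary $\lambda_j$, the number $\varrho_j$ is real. Its sign records whether the other factors preserve the orientation of the equator. This cannot change under continuous variation of $\mathbf p$ and $\boldsymbol\lambda$. Hence the $j$th soliton has a well-defined type, independent of the positions: *bright* if its shifted phase is $0$, and *dark* if it is $\pi$.

## 4. Integrals of motion and local decay

We measure the radiation near the solitons by

$$\|w\|_j^2=\int\operatorname{sech}^2\!\Big(\frac{x-X_j}{L_0}\Big)(|w|^2+|w_x|^2)\,dx,\qquad \|w\|_{\rm loc}=\sum_j\|w\|_j.$$

The constant $L_0\gg1/k$ is fixed first, and $\|w\|_{H^1}$ is then taken small.

Let $w$ be smooth and let $v$ evolve by (1). This is possible for a short time, because (1) is locally well posed in $1+H^s$ for every $s>3/4$ [21]. Evolve $\phi^\pm$ by $\phi_t=V\phi$. They remain the decaying solutions since $V$ is bounded, and

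$$S_t=2\mu(2\lambda^2-1)+O(|w|+|w_x|).$$

Differentiating (10) gives $\int\eta(x-X)(S_t+\dot XS_x)\,dx=i\dot\vartheta$. This determines rates $\dot X_j=\hat c_j$ and $\dot\vartheta_j=\hat\Omega_j$. The Darboux transform again solves (1), so by (4)

$$K(u)=d\Phi[K(v),0,\hat{\mathbf c},\hat{\boldsymbol\Omega}],\qquad |\hat c_j-c(\lambda_j)|+|\hat\Omega_j-\Omega(\lambda_j)|\lesssim\|w\|_j. \tag{14}$$

Write $w=a+ib$. The densities $a$, $b_x$ and $|v|^2$ are conserved by (1). So is the energy density $|v_x|^2+\frac32|v|^2\operatorname{Im}(v^*v_x)+\frac12|v|^6$. Hence

$$\mathcal E=\int\Big\{|w_x|^2+\tfrac32\big[|v|^2\operatorname{Im}(v^*v_x)-b_x\big]+\tfrac12(|v|^6-1)-3a+C_0|w|^2\Big\}dx$$

is an integral of motion. For large $C_0$ and small $w$ it is comparable to $\|w\|_{H^1}^2$. Its differential satisfies

$$d\mathcal E[h]=2\operatorname{Re}\int w_x^*h_x\,dx+O\Big(\int(|w|+|w_x|)|h|\,dx\Big). \tag{15}$$

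**The virial identity.** Fix $j$, and assume that $c=c(\lambda_j)$ differs from 1 and 3 on $\mathcal K$. Define $g$ by

$$2g-1/g=c-2,$$

taking $g>1/2$ if $c>1$ and $g<-1$ if $c<1$. Then $1/2<g<1$ in the subsonic case and $|g|>1$ in the supersonic case. In both cases $2\pm1/g>0$.

Put

$$W=(1-g)a^2-(1+g)b^2+2a|w|^2+\tfrac12|w|^4,$$

$$Z=Z_1+iZ_2=iw_x-(|v|^2v-1)+(2+g)w.$$

Then

$$\begin{aligned}b_x&=-Z_1-\tfrac12W_a=-Z_1+(g-1)a+O(|w|^2),\\ a_x&=Z_2+\tfrac12W_b=Z_2-(g+1)b+O(|w|^2),\end{aligned} \tag{16}$$

and

$$\mathcal H\equiv ab_x-ba_x+W=-aZ_1-bZ_2-a|w|^2-\tfrac12|w|^4. \tag{17}$$

With $\mathcal D=\partial_t+(2+g)\partial_x$, equation (1) reads $\mathcal Dw=Z_x$. Therefore

$$\mathcal D\mathcal H=\partial_x(-|Z|^2+aZ_{2,x}-bZ_{1,x}),\qquad \mathcal D(ab)=bZ_{1,x}+aZ_{2,x}.$$

Let $\varphi=L\tanh((x-X_j)/L)$ and $\omega=\varphi_x$. Note that $|\omega_x|\lesssim\omega/L$ and $|\omega_{xx}|\lesssim\omega/L^2$. Define

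$$\mathcal V=\int(\varphi\mathcal H+g^{-1}\omega ab)\,dx.$$

Integration by parts, with $\dot X_j=\hat c_j$, gives

$$\begin{aligned}\dot{\mathcal V}={}&\int\omega\big[|Z|^2+(1-g^{-1})a_xZ_2-(1+g^{-1})b_xZ_1+(2+g-\hat c_j)\mathcal H\big]dx\\&+\int\omega_x\big[(1-g^{-1})aZ_2-(1+g^{-1})bZ_1+g^{-1}(2+g-\hat c_j)ab\big]dx.\end{aligned}$$

Substitute (16) and (17) in the first line. Since $2+g-c=-(g-g^{-1})$, the terms $aZ_1+bZ_2$ cancel, apart from those proportional to $c-\hat c_j$. We obtain

$$\begin{aligned}\dot{\mathcal V}={}&\int\omega\big[(2+g^{-1})Z_1^2+(2-g^{-1})Z_2^2\big]dx+(g-g^{-1})\int\big(\omega a|w|^2-g^{-1}\omega_xab\big)dx\\&+(c-\hat c_j)\int(\omega\mathcal H+g^{-1}\omega_xab)\,dx+O\Big(\int\omega\big(|w|^2|Z|+|w|^4+L^{-1}|w||Z|\big)dx\Big).\end{aligned} \tag{18}$$

Assume now that $\|w\|_{H^1}^2\lesssim\varepsilon\ll1$, and put $\mathcal Z^2=\int\omega|Z|^2dx$.

*In the subsonic case* take $L=L_0$. Up to cubic terms, (16) gives

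$$\frac{Z_1^2}{1-g}+\frac{Z_2^2}{1+g}=\frac{b_x^2}{1-g}+\frac{a_x^2}{1+g}+(1-g)a^2+(1+g)b^2+2(ab)_x.$$

Hence $\mathcal Z^2\gtrsim\|w\|_j^2$ when $L_0$ is large. All terms of (18) after the first are $O(L_0^{-1}+\|w\|_{H^1})\|w\|_j^2$. So $\dot{\mathcal V}\gtrsim\|w\|_j^2$.

*In the supersonic case* take $L=1/\varepsilon$. Now $|W|$ is comparable to $|w|^2$, and $W_x=W_aZ_2-W_bZ_1$ by (16). Therefore

$$\mathcal M\equiv\sup_x\omega|w|^2\lesssim\int|(\omega W)_x|\,dx\lesssim\varepsilon^{1/2}\mathcal Z+\varepsilon^2. \tag{19}$$

Since $|w_x|\lesssim|Z|+|w|$ and $L\ge2L_0$, we also have

$$\|w\|_j^2\lesssim\mathcal M+\mathcal Z^2\lesssim\varepsilon^2+\mathcal Z^2/\varepsilon. \tag{20}$$

The second integral in (18) is oscillatory. Indeed, (16) gives $(b^2)_x=2(g-1)ab+O(|w||Z|+|w|^3)$. Up to $O(|w|^2|Z|+|w|^4)$, it also gives

$$(b^3)_x=3(g-1)ab^2,\qquad (a^2b)_x=(g-1)a^3-2(g+1)ab^2.$$

Thus $ab$ and $a|w|^2$ are derivatives up to these errors. After integration by parts, the second integral and the remainder in (18) are bounded by

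$$C\int\omega\big(|w|^2|Z|+|w|^4+\varepsilon|w||Z|+\varepsilon^2|w|^2\big)dx\lesssim(\varepsilon\mathcal M+\varepsilon^3)^{1/2}\mathcal Z+\varepsilon\mathcal M+\varepsilon^3.$$

By (14), (17), (19) and (20), the third term in (18) is at most

$$C\big(\varepsilon+\varepsilon^{1/4}\mathcal Z^{1/2}+\mathcal Z\big)\big(\varepsilon^{1/2}\mathcal Z+\varepsilon^2\big).$$

By (19) and Young's inequality, both bounds are at most a small multiple of $\mathcal Z^2$ plus $C\varepsilon^3$. Hence $\dot{\mathcal V}\ge C^{-1}\mathcal Z^2-C\varepsilon^3$.

Using (20), we can state the two cases together. Along the unperturbed flow,

$$\frac{|\mathcal V|}L\lesssim\varepsilon,\qquad \frac{\dot{\mathcal V}}L\ge\varkappa\big(C^{-1}\|w\|_j^2-C\varepsilon^2\big),\qquad \varkappa=\begin{cases}1&\text{subsonic},\\ \varepsilon^2&\text{supersonic}.\end{cases} \tag{21}$$

## 5. Perturbation theory

For a single soliton $u_s$ with eigenvalue $\lambda$ and phase $\vartheta$, put $\nu(\lambda,\vartheta)=\ell(P[u_s])$, with $\ell$ given by (11). This is an explicit integral, independent of the position. The adiabatic equation in the slow time $\tau=Dt$ is

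$$\frac{d\Lambda}{d\tau}=\mathcal N(\Lambda),\qquad \mathcal N(\lambda)=\begin{cases}\frac1{2\pi}\int_0^{2\pi}\nu(\lambda,\vartheta)\,d\vartheta&\text{breather},\\ \nu(\lambda,0)&\text{bright soliton},\\ \nu(\lambda,\pi)&\text{dark soliton}.\end{cases} \tag{22}$$

**Theorem.** *Let $\Lambda_1(\tau),\dots,\Lambda_n(\tau)$ solve (22) on $[0,\tau_1]$, each remaining within its own family of solitons. Suppose that for every $\tau$ the velocities $c(\Lambda_j(\tau))$ are pairwise distinct and differ from 1 and 3. Put $\alpha=1$ if they are all subsonic, and $\alpha=1/3$ otherwise. Then there are $C,\delta_*>0$ with the following property.*

*Let $0<D\le\delta_*$ and $0\le\delta\le\delta_*$. Let $u_s(\boldsymbol\Lambda(0),\mathbf X^0,\boldsymbol\vartheta^0)$ be an $N+M$-soliton of the given types, with arbitrary positions and breather phases. Let $u(0)$ be within $\delta$ of it in $H^1$. Then the solution of (2) exists for $0\le t\le\tau_1/D$, and there are parameters $\mathbf z(t)$ such that*

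$$\|u(t)-u_s(\mathbf z(t))\|_{H^1}\le C(\delta+D^{\alpha/2}), \tag{23}$$

$$|\lambda_j(t)-\Lambda_j(Dt)|\le C(\delta+D^\alpha), \tag{24}$$

$$\Big|X_j(t)-X_j^0-\int_0^tc(\Lambda_j(Dt'))\,dt'\Big|\le C\,\frac{\delta+D^\alpha}{D}. \tag{25}$$

*The $\lambda_j(t)$ are exact eigenvalues of $u(t)$. Estimate (25) also holds for the phases, with $\Omega$ in place of $c$.*

In particular, for subsonic solitons and $\delta=O(D)$, the positions are predicted to within a bounded error after a journey of length of order $1/D$.

*Proof.* Let $\mathcal K$ be a small closed neighbourhood of the curve $\boldsymbol\Lambda([0,\tau_1])$, on which the velocities remain distinct and non-sonic.

Equation (2) is semilinear parabolic. The usual contraction argument gives a solution in $1+H^1$ that is smooth for $t>0$ and continues while its norm is bounded. By section 3 we can write $u(t)=\Phi(w(t),\mathbf z(t))$, with initial errors $O(\delta)$ in $w$ and $\mathbf z$. This representation continues while $w$ is small in $H^1$ and $\boldsymbol\lambda$ is interior to $\mathcal K$. We work on that time interval, within $[0,\tau_1/D]$.

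*Step 1: the equations in the new coordinates.* Translating $u$ amounts to translating $w$ and shifting all the $X_j$. So $w$ is smooth for $t>0$. Differentiating this symmetry twice gives

$$u_{xx}=d\Phi[w_{xx},0]+d^2\Phi[\Xi,\Xi],$$

where $\Xi$ is the variation $\delta w=w_x$, $\delta X_j=-1$. Together with (14), this yields

$$(w_t,\dot{\mathbf z})=(K(v)+Dw_{xx},0,\hat{\mathbf c},\hat{\boldsymbol\Omega})+D\Gamma,\qquad \Gamma=(d\Phi)^{-1}\big(d^2\Phi[\Xi,\Xi]+f(u)\big).$$

At $w=0$ we have $\Gamma=(d\Phi)^{-1}P[u_s]$, to which (13) applies. By the uniform bounds on $\Phi$, the vector $\Gamma$ differs from this value by $O(\|w\|_{H^2}+\|w\|_{H^2}^2)$. Decreasing $k$ if necessary, we get

$$\begin{gathered}w_t=K(v)+D(w_{xx}+F+G),\\ |F|+|F_x|\lesssim\sum_je^{-k|x-X_j|},\qquad \|G\|_{H^1}\lesssim\|w\|_{H^2}+\|w\|_{H^2}^2,\end{gathered} \tag{26}$$

and

$$|\dot{\boldsymbol\lambda}|+|\dot{\mathbf X}-\hat{\mathbf c}|+|\dot{\boldsymbol\vartheta}-\hat{\boldsymbol\Omega}|\lesssim D(1+\|w\|_{H^2}^2). \tag{27}$$

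*Step 2: the radiation stays small.* Let $D^\alpha\le\varepsilon\ll1$. Suppose that $\mathcal E(t_0)\le\varepsilon$ and that $\mathcal E\le2\varepsilon$ on $[t_0,t_1]$, where $D(t_1-t_0)\le\tau_0\le1$. Put

$$I=D\int_{t_0}^{t_1}\|w\|_{\rm loc}\,dt,\qquad J=D\int_{t_0}^{t_1}\|w\|_{H^2}^2\,dt.$$

From (15) and (26),

$$\dot{\mathcal E}\le-D\|w_{xx}\|_{L^2}^2+CD(\varepsilon+\|w\|_{\rm loc}).$$

Therefore

$$\mathcal E(t_1)\le\varepsilon+C(\tau_0\varepsilon+I),\qquad J\lesssim\varepsilon+I. \tag{28}$$

Integration by parts shows that $|d\mathcal V[h]|\lesssim L\int(|w|+|w_x|)|h|\,dx$. The derivatives of $\mathcal V/L$ with respect to $g$ and $X_j$ are $O(\varepsilon)$. So by (26) and (27), the perturbation changes $\dot{\mathcal V}/L$ by at most

$$CD\big(\varepsilon+\|w\|_{H^2}^2+\|w\|_{\rm loc}\big).$$

Integrate (21) with this correction and multiply by $D/\varkappa$. The choice of $\alpha$ guarantees that $D/\varkappa\le\varepsilon$. Hence

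$$D\int_{t_0}^{t_1}\|w\|_j^2\,dt\lesssim\varepsilon(\varepsilon+I+J)\lesssim\varepsilon(\varepsilon+I).$$

The Cauchy–Schwarz inequality gives $I^2\lesssim\tau_0\varepsilon(\varepsilon+I)$, so $I\lesssim\tau_0^{1/2}\varepsilon$.

For small $\tau_0$, independent of $\varepsilon$ and $D$, (28) now gives $\mathcal E(t_1)\le3\varepsilon/2$. By continuity, the bound $\mathcal E\le2\varepsilon$ holds for the whole time $\tau_0/D$.

Start from $\varepsilon=C\delta^2+D^\alpha$ and repeat the argument at most $1+\tau_1/\tau_0$ times, doubling $\varepsilon$ each time. We obtain

$$\sup_t\|w\|_{H^1}^2+D\int\big(\|w\|_{\rm loc}+\|w\|_{H^2}^2\big)dt\lesssim\delta^2+D^\alpha. \tag{29}$$

This implies (23).

*Step 3: the eigenvalue equations decouple.* By (11) and (14), $\dot\lambda_j=D\ell_j(P[u])$ exactly. Integrate the term with $u_{xx}$ by parts once, and use (8), (9) and (12). The integrand becomes a smooth function of $(\mathbf m,\mathbf r,w,\boldsymbol\lambda)$ and an affine function of $w_x$. It vanishes for $m_j\in\{0,\infty\}$.

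We compare it with its value at $w=0$, where $S_l=S_l^0=2\mu_l(x-X_l)+i\vartheta_l$. By the mean value theorem, the difference is at most

$$Ce^{-k|x-X_j|}\Big[|w_x|+(1+|w_x|)\Big(|w|+|\mathbf r|+\sum_le^{-k|x-X_l|}|S_l-S_l^0|\Big)\Big].$$

By (9) and (10), $|S_l-S_l^0|$ is at most $C$ times the integral of $|w|$ over $|x'-X_l|\le|x-X_l|+1$. Since $L_0\gg1/k$, it follows that $e^{-k|x-X_l|}|S_l-S_l^0|\lesssim\|w\|_l$. Similarly, $e^{-k|x-X_j|/2}(|w|+|\mathbf r|)\lesssim\|w\|_j$. The integral of the difference is therefore $O(\|w\|_{\rm loc})$.

Next, at $w=0$, freeze the $m_l$ with $l\ne j$ as at the end of section 3. The integrand is exponentially localized at $X_j$, and $m_l$ approaches its frozen value exponentially on that side of $X_l$. The frozen integral is that of a single soliton. Hence, with a smaller $k$,

$$\frac{\dot\lambda_j}D=\nu(\lambda_j,\vartheta_j+\arg\varrho_j)+O\Big(\|w\|_{\rm loc}+\sum_{l\ne j}e^{-k|X_j-X_l|}\Big). \tag{30}$$

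*Step 4: collisions and averaging.* The velocities are distinct. So by (14), (27) and (29), each difference $X_j-X_l$ is, up to a bounded error, monotone with slope bounded away from zero. Thus the sum in (30) has a bounded time integral.

Moreover, outside at most $n^2$ intervals of bounded length, the ordering of the positions is locally constant. These exceptional intervals contribute $O(D)$ to $D\int(\nu-\mathcal N)\,dt$.

For a bright or dark soliton, $\nu=\mathcal N$. For a breather, $\Omega\ne0$, so we can write $\nu-\mathcal N=\Omega\,\partial_\vartheta\Pi$ with $\Pi$ smooth and periodic in $\vartheta$. On each interval of constant ordering, (14) and (27) give

$$\nu-\mathcal N=\frac d{dt}\Pi(\lambda_j,\vartheta_j+\arg\varrho_j)+O\big(\|w\|_{\rm loc}+D+D\|w\|_{H^2}^2\big).$$

Integrating (30) and using (29), we find in both cases

$$\lambda_j(t)=\Lambda_j(0)+D\int_0^t\mathcal N(\lambda_j(t'))\,dt'+O(\delta+D^\alpha).$$

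Gronwall's inequality gives (24). Integrating (14) and (27), and using (24) and (29), gives (25) and its analogue for the phases.

For small $\delta_*$, estimates (24) and (29) keep $\boldsymbol\lambda$ inside $\mathcal K$ and keep $w$ small. The representation therefore continues up to $t=\tau_1/D$. ∎

## 6. Application

We now evaluate (22) for a bright ($\epsilon=-1$) or dark ($\epsilon=1$) soliton. Put $v=1$ and $s=e^{i\chi}$ in (5). Then

$$\chi_x=2\kappa(\kappa+\cos\chi),\qquad u_s=-e^{-2i\chi}-2\kappa e^{-i\chi}=1-\kappa^{-1}e^{-i\chi}\chi_x. \tag{31}$$

The angle $\chi$ ends at $\pi/2+\beta$. It starts at $-\pi/2-\beta$ for the bright soliton and at $3\pi/2-\beta$ for the dark one. Integration gives the profile used in [7],

$$u_s=1-\frac{2i\cos^2\beta}{\epsilon\sinh[(x-X)\sin2\beta+i\beta]+i}.$$

Direct substitution shows that the eigenfunction is $\psi=\chi_x^{1/2}(e^{-i\chi/2},e^{i\chi/2})^T$. In (11) we then have

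$$N_1=2\int\cos\chi\,d\chi=4\cos\beta,\qquad h\psi_2^2+h^*\psi_1^2=-2\kappa\operatorname{Re}[h(u_s^*-1)].$$

Since $d\lambda=i\cos\beta\,d\beta$, equation (22) becomes

$$\frac{d\beta}{d\tau}=-\frac12\tan^2\beta\,\operatorname{Re}\int P[u_s]\,(u_s^*-1)\,dx. \tag{32}$$

From now on let $f=0$. We have $|u_{s,x}|^2=4(1+\kappa^2+2\kappa\cos\chi)\chi_x^2$. Integrating in the variable $\chi$ gives

$$\mathcal G(\beta)\equiv\int|u_{s,x}|^2dx=8\sin\beta\big[2\cos\beta\,(1+2\sin^2\beta)-\epsilon\sin\beta\,(2+\sin^2\beta)(\pi-2\epsilon\beta)\big].$$

Thus

$$\boxed{\;\frac{d\beta}{d\tau}=\frac12\tan^2\beta\;\mathcal G(\beta)>0.\;} \tag{33}$$

For a general background, $\tau=D\rho^4t$.

Equation (33) also follows formally from the balance of $\int|u-1|^2dx$, and we claim no priority for it at that level. The theorem shows that it describes actual solutions. For soliton initial data, the error in $\beta$ is $O(D)$.

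In this notation the law of [7] is $d\beta/d\tau=-\mathcal G/2$, so it has the wrong sign. The correct behaviour is as follows.

- A bright soliton grows, its maximum modulus being $1+2\sin\beta$. As $\beta\to\pi/2$ we have $\mathcal G\to48\pi$. So the solution of (33) reaches $\pi/2$, the algebraic soliton, at a finite slow time, and the theorem applies on every shorter interval. This is consistent with the early transition to a breather reported in [10].
- A dark soliton deepens while $\beta<\pi/6$, becomes black at $\beta=\pi/6$, and then becomes shallower. Near $\pi/2$ we have $\mathcal G\sim\frac{16}{15}(\pi/2-\beta)^5$. So the solution of (33) exists for all $\tau$, and the corresponding depth $2(1-\sin\beta)$ is asymptotic to $15/(16\tau)$.

To see where the discrepancy comes from, take a single soliton with $\delta=0$ and $X^0=0$. Write $u=u_s(\mathbf z(t))+R$ and $\xi(\tau)=\int_0^\tau c\,d\tau'$. By the theorem, $\|R\|_{H^1}\lesssim D^{1/2}$ and $DX=\xi+O(D)$.

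Equation (31) and the travelling-wave equation give

$$\Sigma\equiv\int(u_s-1)\,dx=-2\cot\beta,\qquad \int(|u_s|^2u_s-1)\,dx=c\,\Sigma.$$

Let $\Psi$ be a smooth real function with compact support. Multiply the real part of (2) by $\Psi(D(x-3t))$ and integrate. The flux that appears is $\operatorname{Re}[|u|^2u-1-3(u-1)]$. It differs from its value at $u_s$ by $O(|u_s-1||R|+|R|^2)$, whose integral is $O(D^{1/2})$. Hence

$$\frac d{d\tau}\int\Psi(D(x-3t))\operatorname{Re}(u-1)\,dx=(c-3)\,\Sigma\,\Psi'(\xi-3\tau)+O(D^{1/2}).$$

The soliton contributes $\Sigma\,\Psi(\xi-3\tau)+O(D)$ to the integral on the left. Subtracting this contribution, we obtain

$$\int\Psi(D(x-3t))\operatorname{Re}R\,dx=-\int_0^\tau\frac{d\Sigma}{d\tau'}\,\Psi(\xi(\tau')-3\tau')\,d\tau'+O(D^{1/2}).$$

The same calculation for $\operatorname{Im}R$, with speed 1, gives only $O(D^{1/2})$, because $\Sigma$ is real.

The rescaled remainder $D^{-1}R$, as a function of $Dx$, is bounded in $L^2$. It therefore converges weakly, for each $\tau$, as $D\to0$. Since $d\Sigma/d\tau=\mathcal G/\cos^2\beta$ and $3-c=2\cos^2\beta$, the limit is

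$$\mathcal R=-\frac{\mathcal G(\beta(\tau'))}{2\cos^4\beta(\tau')}\qquad\text{at}\qquad Dx=\xi(\tau')+3(\tau-\tau'),\quad 0<\tau'<\tau, \tag{34}$$

and zero elsewhere. Thus the soliton emits a depression of depth $O(D)$ and length $O(1/D)$, which runs ahead of it at the fast speed.

Weak lower semicontinuity of the norm gives

$$\liminf_{D\to0}D^{-1}\|R(\tau/D)\|_{L^2}^2\ge\int_0^\tau\frac{\mathcal G^2}{2\cos^6\beta}\,d\tau'>0.$$

So the rate $D^{1/2}$ in (23) is attained.

The law of [7] is the balance of $\int(|u|^2-1)\,dx$ with only the soliton counted. By (31) the soliton contributes $4\beta-2\epsilon\pi$. The shelf (34), however, contributes at the same order, at the rate $-2\,d\Sigma/d\tau$. The complete balance is

$$4\frac{d\beta}{d\tau}-\frac4{\sin^2\beta}\frac{d\beta}{d\tau}=-2\mathcal G,$$

which is exactly (33). The omitted term is always larger than the retained one, and this reverses the sign.

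## 7. Conclusion

We have proved that $N+M$-solitons of the DNLSE with NVBC evolve adiabatically under weak diffusion, with or without an additional local perturbation, for times of order $1/D$. The eigenvalues obey the decoupled equations (22), with error $O(D)$ for subsonic soliton initial data. For bright and dark solitons, equations (32) and (33) replace the adiabatic equations of [7], and the shelf (34) accounts for the difference.

The theorem does not cover equal velocities, passage through a sonic velocity, or slow times that grow as $D\to0$. In particular, it stops short of the conversion of a bright soliton into a breather. We do not claim that the exponent $\alpha=1/3$ for supersonic breathers is optimal.

## References

[1] Kaup D J and Newell A C 1978 *J. Math. Phys.* **19** 798

[2] Kawata T and Inoue H 1978 *J. Phys. Soc. Japan* **44** 1968

[3] Chen X-J and Lam W K 2004 *Phys. Rev. E* **69** 066604

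[4] Imai K 1999 *J. Phys. Soc. Japan* **68** 355

[5] Steudel H 2003 *J. Phys. A: Math. Gen.* **36** 1931

[6] Xu S, He J and Wang L 2011 The Darboux transformation of the derivative nonlinear Schrödinger equation, arXiv:1109.0674

[7] Lashkin V M 2007 $N$-soliton solutions and perturbation theory for the derivative nonlinear Schrödinger equation with nonvanishing boundary conditions, arXiv:nlin/0701039

[8] Wyller J and Mjølhus E 1984 *Physica D* **13** 234

[9] Hamilton R L, Peterson D A and Libby S M 2009 *J. Geophys. Res.* **114** A03104

[10] Sánchez-Arriaga G, Laveder D, Passot T and Sulem P L 2010 *Phys. Rev. E* **82** 016406

[11] Kaup D J and Newell A C 1978 *Proc. R. Soc. A* **361** 413

[12] Ablowitz M J, Nixon S D, Horikis T P and Frantzeskakis D J 2010 Perturbations of dark solitons, arXiv:1008.3756

[13] Ossi N J, Prinari B and Yang J 2025 Integrable perturbation theory for dark solitons of the defocusing nonlinear Schrödinger equation, arXiv:2512.20585

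[14] Holmer J 2010 Dynamics of KdV solitons in the presence of a slowly varying potential, arXiv:1001.1583

[15] Westdorp R W S and Hupkes H J 2024 Soliton amplification in the Korteweg–de Vries equation by multiplicative forcing, arXiv:2404.01755

[16] Holmer J and Malik N 2026 Effective dynamics of gray solitons in a slowly varying momentum field, arXiv:2611.40193

[17] Mizumachi T and Pelinovsky D 2012 *Int. Math. Res. Not.* **2012** 2034

[18] Koch H and Tataru D 2020 Multisolitons for the cubic NLS in 1-d and their stability, arXiv:2008.13352

[19] Yang Y, Fan E and Liu Y 2024 Orbital stability of soliton for the derivative nonlinear Schrödinger equation in the $L^2$ space, arXiv:2402.16222

[20] Martel Y and Merle F 2005 *Nonlinearity* **18** 55

[21] Molinet L and Tanaka T 2025 Local well-posedness for the derivative nonlinear Schrödinger equation with nonvanishing boundary conditions, arXiv:2505.20883, Theorem 1.1
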